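\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\title{Global fluctuations for Multiple Orthogonal Polynomial Ensembles from ratio asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Central Limit Theorem of Duits, Fahs and Kozhan for polynomial linear statistics of Multiple Orthogonal Polynomial Ensembles, under the original hypotheses.

The average of a product of characteristic polynomials is a determinant of multiple orthogonal polynomials. When the nearest neighbor recurrence coefficients converge, this determinant, suitably normalized, tends to a Vandermonde determinant. The latter is a product over pairs of variables, and so it can be read as a Gaussian moment generating function. The argument uses no recurrence matrices, Toeplitz operators, cumulants or commutator identities.
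\end{abstract}

\section{Introduction}

Let $\mu_1,\ldots,\mu_m$ be Borel measures on $\mathbb R$ with finite moments. Given $\vec k\in\mathbb Z_{\ge0}^m$, write $|\vec k|=k_1+\dots+k_m$ and let $p_{\vec k}$ be a monic polynomial of minimal degree for which
\begin{equation}\label{eq:MOP}
\int p_{\vec k}(x)\,x^{l}\,d\mu_j(x)=0,\qquad 0\le l<k_j,\quad 1\le j\le m.
\end{equation}
The system of measures is \emph{perfect} if $\deg p_{\vec k}=|\vec k|$ for all $\vec k$. In that case $p_{\vec k}$ is unique, and it is called the multiple orthogonal polynomial of type II. All systems in this paper are perfect.

\subsection{Multiple Orthogonal Polynomial Ensembles}

Suppose that $d\mu_j=w_j\,d\mu$ with weights $w_j\geq0$. For $|\vec k|=n$, let $g_1,\ldots,g_n$ list the functions $x^lw_j(x)$ with $0\le l<k_j$ and $1\le j\le m$. If
\begin{equation}\label{eq:MOPE}
\frac1{Z}\det\big(x_i^{j-1}\big)_{i,j=1}^n\det\big(g_j(x_i)\big)_{i,j=1}^n\prod_{i=1}^n d\mu(x_i)
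\end{equation}
is a probability measure on $\mathbb R^n$ for some constant $Z$, it is called the \emph{Multiple Orthogonal Polynomial Ensemble} (MOPE) with multi-index $\vec k$. The eigenvalues of the Gaussian Unitary Ensemble with external source and of complex Wishart matrices are distributed in this way. See \cite{Kui,DFK} for these and other examples.

\subsection{Global fluctuations}

We are concerned with the linear statistics
$$X_n(f)=\sum_{j=1}^n f(x_j).$$
In many random matrix models $X_n(f)-\E X_n(f)$ is asymptotically normal without any rescaling. Johansson \cite{Joh} proved this for one-cut $\beta$-ensembles. Breuer and Duits \cite{BD} proved it for biorthogonal ensembles whose recurrence matrix is banded and has limits along its diagonals. For a MOPE both properties can fail. Duits, Fahs and Kozhan \cite{DFK} showed that a Central Limit Theorem (CLT) holds nevertheless, provided that the nearest neighbor recurrence coefficients converge. Our purpose is to give a simpler proof of their result.

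\subsection{Nearest neighbor recurrences}

Let $\vec e_1,\ldots,\vec e_m$ be the unit vectors. For every perfect system there are real numbers $a_{\vec k,j}$ and $b_{\vec k,j}$ such that
\begin{equation}\label{eq:NN}
xp_{\vec k}=p_{\vec k+\vec e_i}+b_{\vec k,i}\,p_{\vec k}+\sum_{j=1}^m a_{\vec k,j}\,p_{\vec k-\vec e_j},\qquad 1\le i\le m,
\end{equation}
see \cite[Theorem 23.1.11]{Ismail} and \cite{VA11}. As usual, if $k_j=0$ then $a_{\vec k,j}=0$ and the corresponding term is absent. The sum in \eqref{eq:NN} does not depend on $i$, and therefore
\begin{equation}\label{eq:cons}
p_{\vec k+\vec e_i}=p_{\vec k+\vec e_\ell}+(b_{\vec k,\ell}-b_{\vec k,i})\,p_{\vec k},\qquad 1\le i,\ell\le m.
\end{equation}

\subsection{Main results}

Fix a path $\{\vec k_n\}_{n\ge0}$ in $\mathbb Z_{\geq0}^m$, that is,
\begin{equation}\label{eq:path}
\vec k_0=\vec 0,\qquad \vec k_{n+1}=\vec k_n+\vec e_{j_n}\quad\text{with }j_n\in\{1,\ldots,m\}.
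\end{equation}
The measure $\mu$ and the weights $w_j$ may depend on the number of points $n$, which we indicate by a superscript. The hypothesis is that there are real numbers $a_j,b_j$ with
\begin{equation}\label{eq:hyp}
\lim_{n\to\infty}a^{(n)}_{\vec k_{n+s},j}=a_j,\qquad
\lim_{n\to\infty}b^{(n)}_{\vec k_{n+s},j}=b_j,\qquad s\in\mathbb Z,\quad 1\le j\le m.
\end{equation}
From these limits we form the rational function
\begin{equation}\label{eq:c}
c(\zeta)=\zeta+\sum_{j=1}^m\frac{a_j}{\zeta-b_j}.
\end{equation}

\begin{theorem}[Duits--Fahs--Kozhan {\cite[Theorem 1.3]{DFK}}]\label{thm:main}
Suppose that a sequence of perfect systems satisfies \eqref{eq:hyp} along a path \eqref{eq:path}. Let $x_1,\ldots,x_n$ be distributed according to the MOPE of the $n$-th system with multi-index $\vec k_n$. Then, for every real polynomial $f$,
$$X_n(f)-\E X_n(f)\to N\Big(0,\sum_{\ell=1}^\infty \ell f_\ell f_{-\ell}\Big)$$
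in distribution as $n\to\infty$. Here
$$f_\ell=\frac1{2\pi\ii}\oint_\gamma f(c(\zeta))\,\frac{d\zeta}{\zeta^{\ell+1}},$$
and $\gamma$ is a counter-clockwise circle that encloses $0,b_1,\ldots,b_m$.
\end{theorem}

The series is a finite sum, because $f_\ell=0$ for $\ell>\deg f$. In \cite{DFK} it is also assumed that $\vec k_n/n$ converges, which we will not need. A fixed system in the multiple Nevai class satisfies \eqref{eq:hyp} along every path with a limiting direction, so the non-varying result \cite[Theorem 1.2]{DFK} is included.

The proof in \cite{DFK}, which is the only one we know of in this generality, writes the cumulants of $X_n(f)$ as traces involving a Hessenberg recurrence matrix. It compares that matrix to a Toeplitz operator in a basis adapted to the path, and shows that the cumulants only see entries near position $(n,n)$. The higher cumulants are then removed with the Baker--Campbell--Hausdorff formula, and the variance is found by a change of basis.

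We need none of these steps. Let $\chi(z)=\prod_{j}(z-x_j)$, and let $\phi$ be the inverse of $c$ near infinity. We show that, as series at infinity,
\begin{equation}\label{eq:idea}
\E\prod_{i=1}^r\frac{\chi(z_i)}{\E\chi(z_i)}\ \longrightarrow\ \prod_{1\le i<j\le r}\frac{\phi(z_j)-\phi(z_i)}{z_j-z_i}.
\end{equation}
The left-hand side is a moment generating function for the recentered power sums of the $x_j$. Since the right-hand side only couples pairs of variables, it is the exponential of a quadratic polynomial in the same parameters. This is the CLT.

The ingredients have earlier sources. The determinant formula behind \eqref{eq:idea} is a case of a theorem of Delvaux \cite{Del}; for $m=1$ see \cite{BH,BDS}. That $\phi$ governs the ratios of neighboring polynomials was found by Van Assche \cite{VA16}. He assumes interlacing zeros and distinct $b_j$, and obtains locally uniform convergence off the real line. We only need convergence of Laurent coefficients, which requires neither assumption. Lambert and Paquette \cite{LP} used determinant formulas for characteristic polynomials, together with asymptotics of orthogonal polynomials, to compare $\log|\chi|$ with a Gaussian field in unitary ensembles. Reading off a CLT from a symmetric generating function in finitely many variables is in the spirit of Bufetov and Gorin \cite{BG}. Finally, \eqref{eq:miwa} below is Miwa's substitution from the theory of tau functions, where the Grunsky coefficients \eqref{eq:Gamma} are also familiar, see \cite{Teo}. What we contribute is the observation that these ideas combine into a direct proof of Theorem~\ref{thm:main}. Apart from \eqref{eq:NN} and the method of moments, everything that we use is proved below.

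\subsection{Overview of the paper}

Section~\ref{sec:ratio} derives the ratio asymptotics from \eqref{eq:hyp}. In Section~\ref{sec:char} we insert them into the determinant formula, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:appl} illustrates the result with an example.

\section{Ratio asymptotics}\label{sec:ratio}

From now on we drop the superscript $(n)$ and abbreviate
$$P_s=p^{(n)}_{\vec k_{n+s}},$$
a monic polynomial of degree $n+s$. Functions of $z$, or of $z_1,\ldots,z_r$, are identified with their Laurent series at infinity. We write $o(1)$ for a series each of whose coefficients tends to zero as $n\to\infty$. In all series to which this notation is applied, the exponents are bounded above independently of $n$. Each coefficient of a product is then a fixed finite sum, so multiplying $o(1)$ by a series whose coefficients stay bounded gives $o(1)$.

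\subsection{A recurrence along the path}

The relation \eqref{eq:NN} involves the multi-indices $\vec k-\vec e_j$, whereas \eqref{eq:hyp} only concerns points of the path. To stay on the path we keep track of the products
$$q_{\vec k,\ell}=a_{\vec k,\ell}\,p_{\vec k-\vec e_\ell},$$
with $q_{\vec k,\ell}=0$ if $k_\ell=0$. The next lemma is a form of one of the compatibility relations in \cite[Theorem 3.2]{VA11}.

\begin{lemma}\label{lem:step}
For all $\vec k$ and all $1\le i,\ell\le m$,
\begin{equation}\label{eq:step}
q_{\vec k+\vec e_i,\ell}=a_{\vec k+\vec e_i,\ell}\,p_{\vec k}+(b_{\vec k,\ell}-b_{\vec k,i})\,q_{\vec k,\ell}.
\end{equation}
\end{lemma}

\begin{proof}
For $\ell=i$ this is the definition of $q$. For $\ell\ne i$ and $k_\ell=0$ all terms vanish. So let $\ell\neq i$ and $k_\ell\ge1$. By \eqref{eq:cons} at $\vec k-\vec e_\ell$, the two sides of \eqref{eq:step} differ by a constant multiple of $p_{\vec k-\vec e_\ell}$.

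The functional $L(p)=\int p(x)x^{k_\ell-1}d\mu_\ell(x)$ annihilates every $p_{\vec k'}$ with $k'_\ell\ge k_\ell$. It does not annihilate $p_{\vec k-\vec e_\ell}$, since otherwise that polynomial would satisfy \eqref{eq:MOP} and have degree less than $|\vec k|$. It is therefore enough to check \eqref{eq:step} after applying $L$. We have $L(p_{\vec k})=0$ and
$$L(q_{\vec k+\vec e_i,\ell})=L(xp_{\vec k+\vec e_i})=(b_{\vec k,\ell}-b_{\vec k,i})L(xp_{\vec k})=(b_{\vec k,\ell}-b_{\vec k,i})L(q_{\vec k,\ell}).$$
The outer equalities follow from \eqref{eq:NN}, and the middle one from \eqref{eq:cons} and $L(xp_{\vec k+\vec e_\ell})=0$.
\end{proof}

\subsection{Limiting behavior of the ratios}

Since $c(\zeta)=\zeta+\mathcal O(1/\zeta)$, the function $c$ has an analytic inverse $\phi(z)=z+\mathcal O(1/z)$ near infinity.

\begin{proposition}\label{prop:ratio}
Under \eqref{eq:hyp} we have, for every fixed $s\in\mathbb Z$,
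$$\frac{P_{s+1}(z)}{P_s(z)}=\phi(z)-b_{j_{n+s}}+o(1).$$
\end{proposition}

\begin{proof}
Put $v_{s,\ell}=q_{\vec k_{n+s},\ell}/P_s$, which is a series in negative powers of $z$. With $\vec k=\vec k_{n+s}$ and $i=j_{n+s}$, dividing \eqref{eq:NN} by $P_s$ gives
\begin{equation}\label{eq:ratio}
\frac{P_{s+1}}{P_s}=z-b_{\vec k,i}-\sum_{j=1}^m v_{s,j}.
\end{equation}
Dividing \eqref{eq:step} by $P_{s+1}$ then gives
\begin{equation}\label{eq:v}
v_{s+1,\ell}=\frac{a_{\vec k+\vec e_i,\ell}+(b_{\vec k,\ell}-b_{\vec k,i})\,v_{s,\ell}}{z-b_{\vec k,i}-\sum_j v_{s,j}}.
\end{equation}
Now set $V_\ell=a_\ell/(\phi-b_\ell)$. The identity $c(\phi(z))=z$ says that $\phi=z-\sum_jV_j$. Hence, for every $i$,
\begin{equation}\label{eq:V}
V_\ell=\frac{a_\ell+(b_\ell-b_i)\,V_\ell}{z-b_i-\sum_jV_j},
\end{equation}
as the numerator is $(\phi-b_i)V_\ell$ and the denominator is $\phi-b_i$.

We claim that for each $d\geq1$ the coefficient of $z^{-d}$ in $v_{s,\ell}-V_\ell$ tends to zero, for all $s\in\mathbb Z$ and all $\ell$. Assume this for all smaller $d$; for $d=1$ nothing is assumed. The denominator in \eqref{eq:v} begins with $z$. So the coefficient of $z^{-d}$ on the right of \eqref{eq:v} is a fixed polynomial in $a_{\vec k+\vec e_i,\ell}$, $b_{\vec k,\ell}$, $b_{\vec k,i}$ and the coefficients of $z^{-1},\ldots,z^{-(d-1)}$ in the $v_{s,j}$. The same polynomial gives the coefficient of $z^{-d}$ on the right of \eqref{eq:V}. Split the integers $n$ into at most $m$ subsequences on which $i=j_{n+s}$ is constant. Along each of them, \eqref{eq:hyp} and the induction hypothesis show that the coefficient of $z^{-d}$ in $v_{s+1,\ell}-V_\ell$ tends to zero. Since $s$ was arbitrary, the claim follows.

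Thus $v_{s,\ell}=V_\ell+o(1)$, and we insert this in \eqref{eq:ratio}.
\end{proof}

\section{Products of characteristic polynomials}\label{sec:char}

Recall that $\chi(z)=\prod_{j=1}^n(z-x_j)$. We denote the Vandermonde determinant by $\Delta(z_1,\ldots,z_r)=\prod_{i<j}(z_j-z_i)$, or $\Delta(z)$ for short. The following formula is contained in \cite[Theorem 1.8(a)]{Del}.

\begin{lemma}\label{lem:det}
For every $r\ge1$,
$$\Delta(z)\;\E\prod_{i=1}^r\chi(z_i)=\det\big(P_{j-1}(z_i)\big)_{i,j=1}^r.$$
\end{lemma}

\begin{proof}
We have $\Delta(x)\Delta(z)\prod_i\chi(z_i)=\Delta(x_1,\ldots,x_n,z_1,\ldots,z_r)$. By column operations, this is the determinant with rows
$$\big(1,u,\ldots,u^{n-1},P_0(u),\ldots,P_{r-1}(u)\big),\qquad u=x_1,\ldots,x_n,z_1,\ldots,z_r.$$
It is antisymmetric in the $x_i$. When we integrate it against $\det(g_j(x_i))$, we may therefore replace the latter by $n!\prod_ig_i(x_i)$ and integrate row by row. For $s\ge0$ we have $\vec k_{n+s}\ge\vec k_n$ componentwise, so $\int P_sg_i\,d\mu=0$. Consequently,
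$$\Delta(z)\;\E\prod_{i=1}^r\chi(z_i)=\frac{n!}{Z}\det\begin{pmatrix}G&0\\ *&\big(P_{j-1}(z_i)\big)_{i,j=1}^r\end{pmatrix},$$
where $G=\big(\int x^{j-1}g_i\,d\mu\big)_{i,j=1}^n$. The same computation with $r=0$ shows that $n!\det G=Z$.
\end{proof}

In particular $\E\chi=P_0$, and we arrive at the precise form of \eqref{eq:idea}.

\begin{proposition}\label{prop:vdm}
Under \eqref{eq:hyp} we have, for every fixed $r\ge1$,
$$\Delta(z)\;\E\prod_{i=1}^r\frac{\chi(z_i)}{P_0(z_i)}=\Delta\big(\phi(z_1),\ldots,\phi(z_r)\big)+o(1).$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:det}, the left-hand side is $\det\big(P_{j-1}(z_i)/P_0(z_i)\big)_{i,j=1}^r$. By Proposition~\ref{prop:ratio},
$$\frac{P_{j-1}}{P_0}=\prod_{s=0}^{j-2}\big(\phi-b_{j_{n+s}}\big)+o(1).$$
The product is a monic polynomial of degree $j-1$ in $\phi$, with coefficients that are bounded in $n$. Column operations reduce the determinant of these polynomials to $\det\big(\phi(z_i)^{j-1}\big)_{i,j=1}^r$.
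\end{proof}

Note that the steps of the path, which need not converge, have dropped out.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Moments}

Let $y_1,\ldots,y_n\in\mathbb C$ be the zeros of $P_0$. For integers $\alpha\geq1$ put
$$T_\alpha=\sum_{j=1}^nx_j^\alpha-\sum_{j=1}^ny_j^\alpha .$$
These random variables are real, since $P_0$ has real coefficients. They have finite moments, since the $\mu_j$ do.

Because $\phi(z)=z+\mathcal O(1/z)$, the quotient $(\phi(z)-\phi(w))/(z-w)$ is a convergent power series in $1/z$ and $1/w$ of the form $1+\mathcal O(1/(zw))$. We can thus define real numbers $C_{\alpha\beta}$ and $M_\alpha$ by
\begin{equation}\label{eq:Gamma}
\Gamma(z,w)=\log\frac{\phi(z)-\phi(w)}{z-w}=\sum_{\alpha,\beta\ge1}\frac{C_{\alpha\beta}}{\alpha\beta}\,z^{-\alpha}w^{-\beta}
\end{equation}
and $\frac12\Gamma(z,z)=\sum_{\alpha\ge1}\frac{M_\alpha}{\alpha}z^{-\alpha}$.

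\begin{proposition}\label{prop:moments}
As formal power series in $t_1,t_2,\ldots$, and coefficient by coefficient,
\begin{equation}\label{eq:mgf}
\E\exp\Big(\sum_\alpha t_\alpha T_\alpha\Big)\ \longrightarrow\ \exp\Big(\sum_\alpha M_\alpha t_\alpha+\frac12\sum_{\alpha,\beta}C_{\alpha\beta}t_\alpha t_\beta\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $D_n$ be the difference of the two sides. Give $t_\alpha$ the weight $\alpha$, and let $D_{n,r}$ be the part of $D_n$ of weight $r$, which is a polynomial in $t_1,\ldots,t_r$. Clearly $D_{n,0}=0$. Fix $r\ge1$ and substitute
\begin{equation}\label{eq:miwa}
t_\alpha=t_\alpha(z)=-\frac1\alpha\sum_{i=1}^rz_i^{-\alpha},\qquad \alpha\geq1.
\end{equation}
Expanding $\log(1-x_j/z_i)$ and $\log(1-y_j/z_i)$, we find
$$\exp\Big(\sum_\alpha t_\alpha T_\alpha\Big)=\prod_{i=1}^r\frac{\chi(z_i)}{P_0(z_i)}.$$
The exponent on the right of \eqref{eq:mgf} becomes
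$$-\frac12\sum_{i}\Gamma(z_i,z_i)+\frac12\sum_{i,j}\Gamma(z_i,z_j)=\sum_{i<j}\Gamma(z_i,z_j),$$
and its exponential is $\Delta(\phi(z_1),\ldots,\phi(z_r))/\Delta(z)$. So Proposition~\ref{prop:vdm} says that $\Delta(z)D_n(t(z))=o(1)$. Taking the homogeneous part of degree $\binom r2-r$ gives
$$\Delta(z)\,D_{n,r}(t(z))=o(1).$$

The linear map $D\mapsto\Delta(z)D(t(z))$ is injective on polynomials in $t_1,\ldots,t_r$. Indeed, the Jacobian of $(z_1^{-1},\ldots,z_r^{-1})\mapsto(t_1,\ldots,t_r)$ is a Vandermonde determinant up to sign, so the image of this map contains a non-empty open set. The polynomials of weight $r$ form a finite-dimensional space, on which an injective linear map has a continuous left inverse. Hence $D_{n,r}\to0$.
\end{proof}

\subsection{The variance}

\begin{lemma}\label{lem:var}
If $f(x)=\sum_{\alpha\ge0}\lambda_\alpha x^\alpha$ is a polynomial, then
$$\sigma^2:=\sum_{\alpha,\beta\ge1}C_{\alpha\beta}\lambda_\alpha\lambda_\beta=\sum_{\ell=1}^\infty\ell f_\ell f_{-\ell}.$$
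\end{lemma}

\begin{proof}
Applying $\partial_z\partial_w$ to \eqref{eq:Gamma} gives
$$\sum_{\alpha,\beta\geq1}C_{\alpha\beta}\,z^{-\alpha-1}w^{-\beta-1}=\frac{\phi'(z)\phi'(w)}{(\phi(z)-\phi(w))^2}-\frac1{(z-w)^2}.$$
Multiply by $f(z)f(w)/(2\pi\ii)^2$ and integrate over the curves $z=c(\zeta)$, $|\zeta|=2R$, and $w=c(\omega)$, $|\omega|=R$, with $R$ large. The left-hand side gives $\sigma^2$. The last term gives zero, since $z$ lies outside the $w$-contour. Therefore
$$\sigma^2=\frac1{(2\pi\ii)^2}\oint_{|\zeta|=2R}\oint_{|\omega|=R}\frac{f(c(\zeta))f(c(\omega))}{(\zeta-\omega)^2}\,d\omega\,d\zeta,$$
and it remains to insert $(\zeta-\omega)^{-2}=\sum_{\ell\ge1}\ell\,\omega^{\ell-1}\zeta^{-\ell-1}$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $f$ as in Lemma~\ref{lem:var}, put
$$Y_n=X_n(f)-\sum_{j=1}^nf(y_j)=\sum_{\alpha\ge1}\lambda_\alpha T_\alpha,\qquad M=\sum_{\alpha\ge1}\lambda_\alpha M_\alpha.$$
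Taking $t_\alpha=\theta\lambda_\alpha$ in \eqref{eq:mgf}, we obtain $\E e^{\theta Y_n}\to e^{M\theta+\sigma^2\theta^2/2}$ as formal power series in $\theta$. In particular $\E Y_n\to M$ and $\Var Y_n\to\sigma^2$, so that $\sigma^2\ge0$, and every moment of $Y_n$ tends to the corresponding moment of $N(M,\sigma^2)$. A normal law, possibly degenerate, is determined by its moments, so $Y_n\to N(M,\sigma^2)$ in distribution \cite[Theorem 30.2]{Bil}. Hence
$$X_n(f)-\E X_n(f)=Y_n-\E Y_n\to N(0,\sigma^2),$$
and Lemma~\ref{lem:var} identifies $\sigma^2$.
\end{proof}

\begin{remark}
Since $\Gamma(z,z)=\log\phi'(z)$, the limit $\E Y_n\to M$ reads
$$\E X_n(f)-\sum_{j=1}^nf(y_j)\to\frac1{4\pi\ii}\oint f'(z)\log\phi'(z)\,dz,$$
with the integral taken over a large circle. Under \eqref{eq:hyp}, this adds the constant term to Hardy's comparison \cite{Hardy} between the random points and the zeros of their average characteristic polynomial.
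\end{remark}

\section{Application to the GUE with external source}\label{sec:appl}

We close with an example in which the variance can be checked independently. Let $W$ be an $n\times n$ Hermitian matrix with density proportional to $e^{-n\Tr W^2/2}$. Let $H$ be diagonal, with distinct entries $h_1,\ldots,h_m$ whose multiplicities are given by $\vec k_n$, and suppose that $\vec k_n/n\to\vec\nu$. The eigenvalues of $H+W$ form a MOPE with $a^{(n)}_{\vec k,j}=k_j/n$ and $b^{(n)}_{\vec k,j}=h_j$, see \cite{BK}. As observed in \cite{DFK}, Theorem~\ref{thm:main} then applies with $a_j=\nu_j$ and $b_j=h_j$.

For $f(x)=x^2$ we find $f_1=0$, $f_2=1$ and $f_{-2}=1+2\sum_j\nu_jh_j^2$, so the limiting variance is $2+4\sum_j\nu_jh_j^2$. This agrees with the exact value
$$\Var\Tr(H+W)^2=\Var\Tr W^2+4\Var\Tr HW=2+\frac4n\Tr H^2.$$
The Wishart and discrete ensembles to which the theorem applies are described in \cite[Section 5]{DFK}.

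\end{document}
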